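\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand\cut{\setminus\!\setminus}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\ess{\operatorname{ess}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}

\newtheorem*{T:Homogeneous}{Theorem \ref{T:Homogeneous}}
\newtheorem*{T:Mixed}{Theorem \ref{T:Mixed}}
\newtheorem*{T:Twist}{Theorem \ref{T:Twist}}
\newtheorem*{C:Cabling}{Corollary \ref{C:Cabling}}

\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Which homogeneous knots have reducible surgeries?}
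\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the cabling conjecture for every homogeneous knot that is neither positive nor negative, by showing that every nontrivial surgery on such a knot has a co-oriented taut foliation. We also construct persistent laminations from nonorientable state surfaces, and from a large family of semi-adequate diagrams. The main tool is an extension of the counting argument with which Kindred showed that Murasugi sum respects the essence of a spanning surface.
\end{abstract}

\maketitle

\section{Introduction}

Dehn surgery on a knot $K\subset S^3$ rarely produces a reducible manifold. The known examples come from cable knots (torus knots included), and the {\it cabling conjecture} of Gonz\'alez-Acu\~na and Short asserts that there are no others \cite{gs}. One way to dispose of all slopes at once is to find a lamination in $S^3\setminus K$ that is essential after every nontrivial surgery. Then $K$ is called {\it persistently laminar}. If every nontrivial surgery has a co-oriented taut foliation transverse to the core of the surgery torus, then $K$ is {\it persistently foliar}. Delman and Roberts conjecture that this holds for every knot with no reducible or L-space surgery \cite{dr21}.

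In this paper, we study both conjectures for Cromwell's {\it homogeneous} knots \cite{cro}, a class that contains all alternating knots, all positive knots, and all knots that are closures of homogeneous braids. Our main result settles both whenever the two crossing signs are really present:

\begin{T:Homogeneous}
Every homogeneous knot that is neither positive nor negative is persistently laminar and persistently foliar. In particular, it has no reducible surgery.
\end{T:Homogeneous}

This is the orientable case of a statement about state surfaces (see \textsection\ref{S:States} for the terminology):

\begin{T:Mixed}
Let $x$ be a homogeneously adequate state of a diagram of a knot $K$. If the state graph $\Gamma_x$ has an even cycle of $A$-edges and an even cycle of $B$-edges, then $K$ is persistently laminar. If also $F_x$ is orientable, then $K$ is persistently foliar.
\end{T:Mixed}

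The hypothesis on cycles is mild: a cut component of $\Gamma_x$ contains an even cycle unless it is a single edge or an odd cycle.

Futer, Kalfagianni, and Purcell pose the problem of proving the cabling conjecture for $A$-adequate knots \cite[Problem 10.9]{fkp}. There, only one type of edge is available, but a twist region of three crossings can stand in for the other:

\begin{T:Twist}
Let $x$ be a homogeneously adequate state of a diagram of a knot $K$. Suppose that $\Gamma_x$ has a cycle $\gamma$ whose vertices induce a bipartite subgraph, and that two consecutive vertices of $\gamma$ have degree two in $\Gamma_x$. Suppose also that $\gamma$ has length at least six, or that some other cut component contains an even cycle. Then $K$ is persistently laminar. If also $F_x$ is orientable, then $K$ is persistently foliar.
\end{T:Twist}

We do not prove the cabling conjecture for all positive knots, nor for all $A$-adequate knots, and our construction cannot do so, since both classes contain cables. Together with a theorem of Lidman and Sivek \cite{ls}, however, our results leave only one slope to consider in the homogeneous case:

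\begin{C:Cabling}
Suppose that a homogeneous knot $K$ of genus $g$ is not a cable and that $r$-surgery on $K$ is reducible. Then, up to mirroring, $K$ is positive and $r=2g-1$. Moreover, no reduced positive diagram of $K$ has two adjacent Seifert circles that each meet just two crossings.
\end{C:Cabling}

The starting point is Kindred's theorem that Murasugi sum respects {\it essence}, the least number of times that a homotopically nontrivial cap for a spanning surface must cross the link \cite[Theorem 4.1]{kin}. His proof, which refines one of Ozawa \cite{oza}, cuts a disk into pieces and counts markers on their boundaries. The count does not need the pieces to lie in complements of spanning surfaces, nor does it need orientations. We may therefore cut one Murasugi summand along a cap, and then plumb the other summands back on, without creating compressing disks or monogons. The caps we use are those that Kindred associates to cycles in a Tait graph. Attaching two of them to the state surface gives a branched surface, which we close up around $K$.

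Several earlier results overlap with ours. Menasco and Thistlethwaite proved the cabling conjecture for alternating knots \cite{mt}, and Roberts and Delman--Roberts constructed foliations and laminations for those knots from disk decompositions \cite{rob95,dr99}. Roberts' work on surface bundles covers all slopes for hyperbolic fibered knots whose fractional Dehn twist coefficient is zero \cite{rob01}. Brittenham and Hirasawa--Kobayashi built persistent laminations from certain Seifert surfaces \cite{bri,hk}. Delman and Roberts proved persistent foliarity for many composite knots, and for knots with a minimal genus Seifert surface that deplumbs an annulus with at least four half twists \cite{dr21,dr20}. Santoro did the same for a class of diagrams in which every twist region has at least two crossings \cite{san}. Theorems \ref{T:Homogeneous} and \ref{T:Mixed} assume nothing about alternation, fiberedness, or twist regions. The device of closing up a branched surface with two meridional cusps, which we use in \textsection\ref{S:Laminations}, is due to Delman and Roberts, and the move in the proof of Theorem \ref{T:Twist} is adapted from their double-diamond construction \cite{dr20,dr21}.

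Here is an outline. In \textsection\ref{S:Background}, we fix terminology and state the results we will quote. In \textsection\ref{S:Cutting}, we extend the marker count. In \textsection\ref{S:Laminations}, we give conditions under which caps yield a persistent lamination. In \textsection\ref{S:Cycles}, we find such caps for state surfaces. In \textsection\ref{S:Surgery}, we prove the results above.

\section{Background}\label{S:Background}

\begin{notation}
Throughout, $K\subset S^3$ is a knot, $\nu K$ is a closed regular neighborhood of it, $E$ is its exterior, and $T=\partial E$. For $r\in\Q$, the result of $r$-surgery is $K(r)$. We write $M\cut S$ for $M$ cut along a surface $S$.
\end{notation}

\subsection{States}\label{S:States}

A {\bf state} $x$ of a connected link diagram on $S^2\subset S^3$ is a choice of the $A$- or $B$-smoothing at each crossing. The smoothed diagram consists of {\it state circles}. The {\bf state graph} $\Gamma_x$ has a vertex for each state circle and an edge, of type $A$ or $B$, for each crossing. Its {\it cut components} are its blocks, the maximal connected subgraphs without cut vertices. Each cut component lies in a single complementary region of the state circles, and so we may view it as a plane graph.

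\begin{definition}
A state $x$ is {\bf homogeneously adequate} if $\Gamma_x$ has no loops and the edges within each cut component all have one type. A knot is {\bf homogeneous} if it has a diagram whose Seifert state is homogeneously adequate. (For the Seifert state, the type of an edge records the sign of the crossing.)
\end{definition}

\begin{convention}
To build the {\bf state surface} $F_x$, we cap off the state circles with disjoint {\it state disks}, all lying {\it below} $S^2$, and attach a half-twisted band at each crossing. The arcs along which a band is attached are its {\it feet}.
\end{convention}

The manifold $S^3\cut F_x$ is a handlebody, and $F_x$ is orientable if and only if $\Gamma_x$ is bipartite \cite[Chapter 2]{fkp}.

\subsection{Patterns and caps}

\begin{definition}\label{D:Pattern}
A {\bf pattern} $(M,\lambda)$ is a compact orientable 3-manifold $M$ with a closed 1-manifold $\lambda\subset\partial M$. It is {\bf essential} if, whenever the boundary of a properly embedded disk meets $\lambda$ transversally in at most one point, that boundary bounds a disk in $\partial M\setminus\lambda$.
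\end{definition}

Thus, an essential pattern has neither compressing disks nor monogons. A spanning surface $F$ determines a pattern on $S^3\cut F$, where $\lambda$ is the copy of $\partial F$. This pattern is essential exactly when $F$ is $\pi_1$-essential, that is, when $\ess(F)\geq2$ in the notation of \cite{kin}. When $F$ is oriented, the pattern is a sutured manifold.

\begin{theorem}[\cite{oza,gab86}]\label{T:Checkerboard}
Let $F$ be a checkerboard surface of a connected alternating diagram whose Tait graph has no loops. Then the pattern of $F$ is essential. If $F$ is orientable, then this pattern is a taut sutured manifold.
\end{theorem}

\begin{definition}\label{D:Cut}
Let $D$ be a properly embedded disk in a pattern $(M,\lambda)$ whose boundary crosses $\lambda$ a positive even number of times. The arcs of $\partial D\cut\lambda$ are the {\bf sides} of $D$. A {\bf coloring} of $D$ assigns its sides alternately to the two copies $D^\pm$ of $D$ in $\partial(M\cut D)$, so $D$ has two colorings. To {\bf cut} $(M,\lambda)$ along a colored disk $D$ is to form the pattern $(M\cut D,\lambda_D)$, where $\lambda_D$ consists of the arcs of $\lambda\cut\partial D$ together with each side of $D$, placed on the copy to which it is assigned.
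\end{definition}

A colored disk in the pattern of a spanning surface $F$ will be called a {\bf colored cap} for $F$. In a sutured manifold, a coloring amounts to a co-orientation, and cutting is sutured manifold decomposition.

\begin{obs}[\cite{gabms}]\label{O:Plumb}
Suppose that $F=F_0*F_1$ is a Murasugi sum along a disk $U$, and let $V$ be the rest of the summing sphere, perturbed to be transverse to $\partial F$. For one coloring of $V$, cutting the pattern of $F$ along $V$ gives the disjoint union of the patterns of $F_0$ and $F_1$.
\end{obs}

Indeed, in the ball containing $F_i$, the disk $V$ plays the role of the hidden side of $U$, and $\partial F_i$ runs along those sides of $V$ where the other summand was attached.

\begin{theorem}[Lemma 3.5 and Theorems 4.2 and 5.1 of \cite{gab83}]\label{T:Gabai}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item If cutting a sutured manifold along a colored disk gives a taut sutured manifold, then the original is taut.
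\item A taut sutured handlebody has a co-oriented foliation that is tangent to $R_\pm$ and meets the sutured annuli transversally, without Reeb components there, such that each interior leaf meets a closed or properly embedded transversal.
\end{enumerate}
\end{theorem}

\subsection{Branched surfaces}

We use the language of \cite{go,li}. The {\it sectors} of a branched surface $\mathcal B$ are the pieces into which its branch locus cuts it. Along the branch locus, the {\it branch direction} points from the two-sheeted side to the one-sheeted side, away from the cusp. A {\it sink disk} is a disk sector along whose entire boundary this direction points inward.

Each complementary region of $\mathcal B$ is a pattern, with $\lambda$ given by the cusps. A {\it trivial bubble} is a region which is a ball with one cusp circle, and whose boundary projects injectively to $\mathcal B$. A {\it surface of contact} is a compact surface in the fibered neighborhood $N(\mathcal B)$, transverse to the fibers, whose (possibly empty) boundary lies in the vertical boundary $\partial_vN(\mathcal B)$.

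\begin{theorem}[\cite{li,go}]\label{T:Li}
Let $\mathcal B$ be a branched surface in a closed orientable 3-manifold $Y$. Suppose that:
\begin{enumerate}[label=(\roman*)]
\item each complementary region is an essential pattern $(M,\lambda)$ with $M$ a handlebody and $\lambda\neq\varnothing$, and none is a trivial bubble;
\item $\mathcal B$ has no sink disk; and
\item $\mathcal B$ has no nonempty surface of contact.
\end{enumerate}
Then $\mathcal B$ fully carries a lamination, and every lamination that it fully carries is essential. Consequently, $Y$ is irreducible and has universal cover $\R^3$.
\end{theorem}

The existence statement is \cite[Theorem 1]{li}, and the rest is from \cite{go}. These hypotheses are stronger than the ones used there.

\section{Gluing respects essential patterns}\label{S:Cutting}

By Observation \ref{O:Plumb}, the following theorem contains the fact that a Murasugi sum of $\pi_1$-essential surfaces is $\pi_1$-essential. The proof is the marker count of \cite{kin,oza}. We give it in full, because we will apply it to patterns that are not presented by spanning surfaces.

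\begin{theorem}\label{T:Count}
Let $V$ be a colored disk in a pattern $(M,\lambda)$. If $(M\cut V,\lambda_V)$ is essential, then so is $(M,\lambda)$.
\end{theorem}

\begin{proof}
Suppose not. Among the disks $Z\subset M$ that violate Definition \ref{D:Pattern} and are transverse to $V$, choose one that minimizes $|\partial Z\cap\partial V|$. Write $k=|\partial Z\cap\lambda|\leq1$. Innermost disk swaps remove all circles from $Z\cap V$ without changing $\partial Z$. So $Z\cap V$ consists of $\ell$ arcs, and they cut $Z$ into disks $Z_0,\dots,Z_\ell$ that are properly embedded in $M\cut V$.

Put a marker at each point of $\partial Z_j\cap\lambda_V$. Each of the $k$ points of $\partial Z\cap\lambda$ gives one marker. Each of the $2\ell$ points of $\partial Z\cap\partial V$ has a copy on $V^+$ and a copy on $V^-$, and exactly one of these lies on $\lambda_V$. There are therefore $k+2\ell<2(\ell+1)$ markers, and some $Z_j$ has at most one. By hypothesis, $\partial Z_j$ bounds a disk $\Delta\subset\partial(M\cut V)\setminus\lambda_V$.

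Each of $\partial V^\pm$ contains an arc of $\lambda_V$. Hence, $\Delta$ contains neither of $V^\pm$, and it meets $\partial V^\pm$ only in properly embedded arcs, each lying within one side. If $\ell=0$, then $\Delta\subset\partial M\setminus\lambda$ is bounded by $\partial Z$, contrary to assumption. Otherwise, there is at least one such arc, and an outermost one cuts off a disk $\Delta_0\subset\Delta$. There are two cases.

If $\Delta_0\subset\partial M$, then $\Delta_0$ is a bigon between $\partial Z$ and $\partial V$ that misses $\lambda$. Pushing $\partial Z$ across an innermost bigon within it reduces $|\partial Z\cap\partial V|$, a contradiction.

If $\Delta_0\subset V^\pm$, then some arc of $Z\cap V$ has both endpoints on one side of $V$. Take an outermost such arc, and $\partial$-compress $Z$ along the disk that it cuts off from $V$. The two resulting disks meet $\lambda$ in $k$ points altogether, and each meets $\partial V$ less often than $Z$ does. By minimality, both of their boundaries bound disks in $\partial M\setminus\lambda$. But $\partial Z$ is a band sum of these boundaries in $\partial M\setminus\lambda$. So $\partial Z$ is contractible in $\partial M\setminus\lambda$ and bounds a disk there, which is again a contradiction.
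\end{proof}

\section{From caps to laminations}\label{S:Laminations}

\subsection{Sinks, sources, and signs}

Let $F$ be a connected spanning surface for $K$, regarded as properly embedded in $E$, and let $\mathcal D$ be a finite collection of disjoint colored caps for $F$. Each cap becomes a disk in $E$ whose boundary alternates between sides, which are arcs in $F$, and {\bf corners}, which are arcs in $T$ running from one side of $\partial F$ around to the other.

\begin{convention}\label{C:Position}
We assume that the sides are embedded and mutually transverse in $F$, with distinct endpoints. We also assume that, under a projection $T\to\partial F$ along meridians, each corner $c$ maps homeomorphically onto an arc $I_c$. Call $c$ {\bf isolated} if $I_c$ is disjoint from $I_{c'}$ for every other corner $c'$.
\end{convention}

Smooth the union of $F$ and the caps along each side, placing the cusp on the copy of the cap to which that side is assigned. This gives a branched surface $\mathcal B_0\subset E$, whose boundary is a train track $\tau\subset T$.

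At the two ends of a corner $c$, the arc $I_c$ lies on opposite sides of the cap. Since colors alternate, the branch directions at these ends either both point into $I_c$ or both point out of it. We call $c$ a {\bf sink} or a {\bf source}, respectively. In either case, an orientation of $\partial F$ extends to an orientation of $\tau$: sources run forward over their intervals, and sinks run backward. Each corner has one cusp on either side of it, so every component of $T\cut\tau$ is a bigon.

\begin{definition}
Orient $K$ parallel to $\partial F$. For a corner $c$, the circle $c\cup I_c$ is a meridian, which we orient by $c$. The {\bf sign} of $c$ is the linking number of this meridian with $K$.
\end{definition}

If $c$ is a sink, then this meridian is smoothly carried by $\tau$, and we denote it by $m_c$.

\begin{obs}\label{O:Sign}
The sign of a corner does not depend on the orientation of $K$, and it does not change as the endpoints of the corner slide along $\partial F$. Mirroring reverses signs and preserves sinks and sources. Changing the coloring of a cap reverses the signs of its corners and exchanges its sinks with its sources.
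\end{obs}

\subsection{Closing up around the knot}

\begin{theorem}\label{T:Criterion}
With $F$ and $\mathcal D$ as above, suppose that:
\begin{enumerate}[label=(\alph*)]
\item cutting the pattern of $F$ along $\mathcal D$ gives an essential pattern $(M,\lambda)$ in which $M$ is a (connected) handlebody;
\item there are isolated sinks $c_+$ and $c_-$ of opposite signs;
\item each component of $F$ cut along the sides contains an arc of $\partial F\setminus(I_{c_+}\cup I_{c_-})$; and
\item each cap has an isolated source, and each side has an end at an isolated corner.
\end{enumerate}
Then $K$ is persistently laminar. If also $F$ is orientable and $(M,\lambda)$ is taut, then $K$ is persistently foliar.
\end{theorem}

\begin{proof}
We first extend $\mathcal B_0$ into $\nu K$. Take a collar $T\times[0,1]\subset\nu K$ with $T\times\{1\}=T$. Add to $\mathcal B_0$ the {\it walls} $\tau\times[0,1]$ and the {\it floor} $T\times\{0\}$. The meridians $m_\pm=m_{c_\pm}$ are disjoint and oppositely oriented. They therefore cut the floor into an annulus $A_L$ that lies to the left of both and an annulus $A_R$ that lies to the right of both.

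Bend each wall that stands in the interior of $A_L$ to the left, so that it merges tangentially with the floor. Bend each wall in the interior of $A_R$ to the right. Along $m_\pm$, bend both annuli upward, so that both merge tangentially with the wall $m_\pm\times[0,1]$. This creates a cusp along $m_\pm$ that faces $K$. The rules agree at each switch of $\tau$, where the branch locus acquires one double point. We obtain a branched surface $\mathcal B\subset S^3\setminus K$ without boundary. Fix $r\in\Q$, and regard $\mathcal B$ as lying in $K(r)$. We check the hypotheses of Theorem \ref{T:Li}.

\smallskip
{\it Complementary regions.} There are two. The inner one is the surgery solid torus $W$, with two cusps that are meridians of $K$. Because the surgery is nontrivial, these cusps are homotopically nontrivial in $W$. Together they separate $\partial W$, so there is no monogon. Hence, this pattern is essential.

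The outer region is $E\cut\mathcal B_0$ together with one chamber of the collar for each bigon of $T\cut\tau$. The two edges of a bigon are oriented in parallel, and the walls over them bend in the same direction. So one of these walls meets the floor of the chamber smoothly, and the other makes a cusp with it. Thus, each chamber contributes a single cusp arc, joining the two tips of its bigon. The bigons correspond to the arcs into which the caps cut $\partial F$, and the remaining cusp arcs are the sides, placed according to the coloring. The outer region is therefore the pattern $(M,\lambda)$, which is essential by (a). It is not a trivial bubble, because it contains both sides of $F$.

\smallskip
{\it Sink disks.} We find an outward edge on every sector. A sector containing a cap has outward edges along its sides. A sector containing part of $F$ includes, by (c), a wall that stands in the interior of $A_L$ or $A_R$, and the bottom edge of that wall is outward. Every other sector is a bigon of the floor. Such a sector has an outward edge where a wall bends away from it.

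\smallskip
{\it Surfaces of contact.} A surface of contact assigns a weight $w\geq0$ to each sector, counting its sheets, and a weight $t\geq0$ to each cusp circle, counting its boundary components there. Along each edge of the branch locus,
\begin{equation}\label{E:Branch}
w(\text{one-sheeted side})=w(\text{first sheet})+w(\text{second sheet})+t.
\end{equation}

Let $z\in\partial F$ lie outside all of the intervals $I_c$. The meridian of the floor through $z$ crosses the branch locus just once, so the same floor sector appears on both sides of \eqref{E:Branch}. Hence, $w=0$ on the wall at $z$, and $t=0$ on the cusp circle beneath that wall. Every cusp circle of $M$ runs along some side. By (d), it then leaves an isolated corner through an adjacent chamber, where it passes such a point $z$. So $t=0$ on all cusp circles of $M$.

Next, let $c$ be an isolated source of a cap $D$. A meridian of the floor through the interior of $I_c$ crosses exactly two walls, those over $c$ and $I_c$, and it crosses both in the same direction. Adding the two instances of \eqref{E:Branch} shows that both walls have weight zero. Thus, by (d), every cap has weight zero.

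Now \eqref{E:Branch} shows that $w$ is constant on $F$, and so it vanishes there. It follows that $w$ is constant on each of $A_L$ and $A_R$. Finally, \eqref{E:Branch} along $m_\pm$ reads $0=w(A_L)+w(A_R)+t$. All weights vanish, and the surface is empty.

\smallskip
By Theorem \ref{T:Li}, $\mathcal B$ fully carries a lamination $\Lambda$. Since $\mathcal B$ does not depend on $r$, the same $\Lambda$ is essential in every $K(r)$. This proves the first claim.

\smallskip
{\it Foliations.} Suppose now that $F$ is orientable and $(M,\lambda)$ is taut. A co-orientation of $F$ extends over the caps, hence over the walls, and then over $A_L$ and $A_R$, since all walls on either annulus bend the same way. So $\mathcal B$ is co-oriented. After splitting leaves and isotoping, we may assume that $\Lambda$ contains the horizontal boundary of $N(\mathcal B)$. Each component of $N(\mathcal B)\cut\Lambda$ is then a product $\Sigma\times I$, with $\partial\Sigma\times I\subset\partial_vN(\mathcal B)$. No such $\Sigma$ is compact, because it would be a surface of contact.

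Foliate $M$ using Theorem \ref{T:Gabai}(2). Foliate $W$ by the usual stack of saddles, whose leaves are noncompact and transverse to the core of $W$. On each annulus of $\partial_vN(\mathcal B)$, these foliations induce the suspension of a homeomorphism of $I$. Each $\Sigma$ is noncompact and has finitely many boundary circles, so those circles belong to a free basis of $\pi_1(\Sigma)$. We may therefore extend the given suspensions to a foliation of $\Sigma\times I$ transverse to the $I$-fibers. Altogether, we obtain a co-oriented foliation of $K(r)$ transverse to the core of $W$.

This foliation has no compact leaf. No leaf of $\Lambda$ is compact, since $\mathcal B$ has no surface of contact. A leaf that enters some $\Sigma\times I$ covers $\Sigma$. A closed leaf inside the handlebody $M$ would bound, and so could not meet a closed or properly embedded transversal. A foliation of a closed 3-manifold without compact leaves is taut.
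\end{proof}

\section{Caps from even cycles}\label{S:Cycles}

\begin{notation}
Throughout \textsection\ref{S:Cycles}, $x$ is a homogeneously adequate state of a connected link diagram, $X$ is a cut component of $\Gamma_x$, and $\gamma$ is an even cycle in $X$. Its vertices are $u_1,\dots,u_{2k}$ and its edges are $e_i=u_iu_{i+1}$, with indices mod $2k$. We allow $k=1$. As $X$ is a plane graph, $\gamma$ has an {\it inside} and an {\it outside}. Since all edges of $X$ have one type, we may direct $\gamma$ so that the overpass at each $e_i$ runs from the outside at $u_i$ to the inside at $u_{i+1}$. A {\it chord} of $\gamma$ is any other edge joining two of its vertices.
\end{notation}

\subsection{Admissible colorings}

The state disks cut the ball below $S^2$ into smaller balls, one of which lies beneath $X$. On its boundary there is a circle that runs across the state disks $u_i$ and under the bands $e_i$, crossing the link once at each underpass. This circle bounds a disk $D_\gamma$ in that ball. It is the reflection of the cap that appears in the proof of \cite[Proposition 5.3]{kin}. The cap $D_\gamma$ has a side $a_i$ for each vertex $u_i$ and a corner $c_i$ for each edge $e_i$. Its two copies face the inside and the outside of $\gamma$.

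\begin{definition}
Given a coloring of $D_\gamma$, shift the indices so that the sides $a_j$ with $j$ odd are assigned to the outer copy. Call the coloring {\bf admissible} if no outside chord joins two even vertices and no inside chord joins two odd vertices.
\end{definition}

If the vertices of $\gamma$ induce a bipartite subgraph, then both colorings are admissible. In general, we have:

\begin{prop}\label{P:Exists}
If $\gamma$ is a shortest even cycle in $X$, then $D_\gamma$ has an admissible coloring.
\end{prop}

\begin{proof}
This is clear when $k=1$, as $X$ has no loops. Otherwise, $X$ has no parallel edges. A chord joining vertices of opposite parity would give a shorter even cycle. So each chord cuts $\gamma$ into two arcs of even length.

If the endpoints of two chords did not interleave, then shortcutting $\gamma$ along both would give a shorter even cycle. Hence, there is at most one inside chord and at most one outside chord, and if both exist, then they interleave. In that case, their four endpoints cannot all have the same parity, or else the two chords and two opposite arcs of $\gamma$ would form a shorter even cycle. We may therefore index the vertices so that any inside chord joins even vertices and any outside chord joins odd ones.
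\end{proof}

\subsection{Cutting one summand}

We use the following model for the pattern of a checkerboard surface with connected Tait graph $\Gamma\subset S^2$. Let $G$ be a regular neighborhood of $\Gamma$ in $S^2$. Thicken $G$ to a handlebody $H$ whose boundary consists of a top and a bottom copy of $G$, glued along $\partial G$. Mark a point of $\partial G$ in each angle between consecutive edges at a vertex. The marked points around an edge span a quadrilateral. Draw one of its diagonals on top and the other on the bottom, according to the type of the edge. Then $H$ is a neighborhood of the checkerboard surface, and the diagonals are the overpasses and underpasses. The pattern is the exterior of $H$, together with the union of the diagonals.

\begin{prop}\label{P:OneBlock}
Suppose that $\Gamma_x=X$. Cutting the pattern of $F_x$ along $D_\gamma$, with an admissible coloring, gives a connected essential pattern. It is taut if $X$ is bipartite.
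\end{prop}

\begin{proof}
In the model, $D_\gamma$ is bounded by the bottom copy of $\gamma$. Let $D'$ be the disk above $H$ that is bounded by the top copy, and color it in the same way. (Compare Gabai's decomposition of alternating surfaces in \cite{gab86}.) Cutting along both disks separates the pattern into an outer and an inner piece, each of which is connected. We identify the outer piece.

It is the exterior of the thickening of $G\cup\Delta$, where $\Delta\subset S^2$ is the disk inside $\gamma$. Write $b_i$ and $t_i$ for the midpoints of the bottom and top diagonals of $e_i$. Write $p_i$ and $q_i$ for the marked points on the outside of $e_i$ at $u_i$ and $u_{i+1}$, respectively. The curves of the outer piece consist of:
\begin{itemize}
\item the diagonals of the edges outside $\gamma$;
\item the half-diagonals $p_it_i$ on top and $q_ib_i$ on the bottom; and
\item the sides $t_{j-1}t_j$ on top and $b_{j-1}b_j$ on the bottom, for $j$ odd.
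\end{itemize}
For each odd $j$, the arcs of the last two kinds join up to give a top arc from $p_{j-1}$ to $p_j$ and a bottom arc from $q_{j-1}$ to $q_j$.

Form a plane graph $X_{\rm out}$ from $X$ as follows. Delete everything inside $\gamma$, pull the even vertices of $\gamma$ together across $\Delta$ into one vertex, and fuse $e_{j-1}$ and $e_j$ into one edge for each odd $j$. Then $G\cup\Delta$ is a regular neighborhood of $X_{\rm out}$. The marked points around a fused edge are $p_{j-1}$ and $q_j$ at the new vertex, and $q_{j-1}$ and $p_j$ at $u_j$. The two arcs just described are its diagonals. The top one leaves the new vertex on the same side as the overpass of $e_{j-1}$ left $u_{j-1}$, so the fused edge has the same type as the edges of $X$. Thus, the outer piece is the pattern of an alternating checkerboard surface with Tait graph $X_{\rm out}$.

In the same way, the inner piece is the pattern of an alternating checkerboard surface whose Tait graph $X_{\rm in}$ comes from the inside of $\gamma$, with the odd vertices pulled together.

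Admissibility says precisely that $X_{\rm out}$ and $X_{\rm in}$ have no loops. Both graphs are bipartite if $X$ is. By Theorem \ref{T:Checkerboard}, both pieces are essential, and they are taut in the bipartite case. Now reglue them along $D'$, and apply Theorems \ref{T:Count} and \ref{T:Gabai}(1).
\end{proof}

\subsection{Plumbing on the other summands}

Caps of cycles in distinct cut components can be taken disjoint. Either they lie in different balls below $S^2$, or their boundaries are disjoint circles on the boundary of one such ball.

\begin{theorem}\label{T:CutEssential}
Choose even cycles in distinct cut components of $\Gamma_x$, and give their caps admissible colorings. Cutting the pattern of $F_x$ along these caps gives an essential pattern on a connected handlebody. It is taut if $F_x$ is orientable.
\end{theorem}

\begin{proof}
Since $S^3\cut F_x$ is a handlebody, so is each component of the cut manifold. For the remaining claims, we induct on the number of cut components. If there is just one, apply Theorem \ref{T:Checkerboard} or Proposition \ref{P:OneBlock}. Otherwise, we find a disk $V$ that deplumbs $F_x$ and misses the chosen caps.

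If some state circle $C$ has crossings on both sides, let $V$ be a disk above $S^2$ bounded by $C$. It misses the caps, which lie below. Together with the state disk of $C$, it splits $F_x$ as a Murasugi sum of the state surfaces from the two sides of $C$.

If there is no such circle, then $F_x$ is a checkerboard surface. At a cut vertex of $\Gamma_x$, there is a circle in $S^2$ that meets the diagram twice, separates some cut components from the others, and misses the projections of the boundaries of the caps. It extends to a sphere that misses the caps and splits $F_x$ as a boundary connected sum. Let $V$ be this sphere, cut along its arc of intersection with $F_x$.

In either case, Observation \ref{O:Plumb} shows that cutting along $V$ gives the patterns of two homogeneously adequate state surfaces, each with fewer cut components. Each chosen cap becomes the cap of the same cycle in one of them, with the same coloring. Cuts along disjoint disks commute. So, by induction, cutting along the caps and then along $V$ gives two connected essential patterns, which are taut in the orientable case. Reglue them along $V$, and apply Theorems \ref{T:Count} and \ref{T:Gabai}(1).
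\end{proof}

\subsection{Corners}

Now suppose that the link is a knot. Slide the two ends of each corner $c_i$ apart along the underpass at $e_i$, until they reach the adjacent state circles, just beside the feet of $e_i$. Then $I_{c_i}$ is the underpassing edge of the band $e_i$, slightly extended. The side $a_i$ is an arc in the state disk $u_i$, from a point just outside the foot of $e_{i-1}$ to a point just inside the foot of $e_i$. In particular, $a_i$ separates these two feet. We call this {\bf standard position}. When two sides from different caps lie in one state disk, we arrange that they cross at most once.

\begin{prop}\label{P:Corners}
In standard position, all corners are isolated, and the corners of each cap are alternately sinks and sources. The sinks at $A$-edges all have one sign, and the sinks at $B$-edges have the other.
\end{prop}

\begin{proof}
The intervals lie along distinct bands, so they are disjoint. The corner $c_i$ is a sink if and only if the branch direction along $a_i$ points toward the foot of $e_i$. This happens if and only if it points away from the foot of $e_{i-1}$, that is, if and only if $c_{i-1}$ is a source.

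The sign of a sink depends only on the unoriented local picture, which consists of a half-twisted band, a cap beneath it, and two branch directions that point toward the band. There is one such picture for each type of edge. The two pictures are exchanged by reflection in the vertical plane through the core of the band. Observation \ref{O:Sign} completes the proof.
\end{proof}

\section{Surgeries on homogeneous and semi-adequate knots}\label{S:Surgery}

\subsection{States with edges of both types}

\begin{theorem}\label{T:Mixed}
Let $x$ be a homogeneously adequate state of a diagram of a knot $K$. If $\Gamma_x$ has an even cycle of $A$-edges and an even cycle of $B$-edges, then $K$ is persistently laminar. If also $F_x$ is orientable, then $K$ is persistently foliar.
\end{theorem}

\begin{proof}
The two cycles lie in distinct cut components. By Proposition \ref{P:Exists}, each of these components has an even cycle whose cap has an admissible coloring. Put the two caps in standard position. We check the hypotheses of Theorem \ref{T:Criterion}.

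Theorem \ref{T:CutEssential} gives (a), along with tautness in the orientable case. Proposition \ref{P:Corners} gives (b) and (d), with one of $c_\pm$ taken from each cap.

For (c), note that no side enters a band, and that each state disk contains at most two sides, which cross at most once. So each piece of a state disk meets the boundary of that disk in an arc. Hence, each component of $F_x$ cut along the sides contains an arc of $\partial F_x$. A component that contains $I_{c_+}$ or $I_{c_-}$ contains the whole corresponding band. It thus also contains the overpassing edge of that band, which lies outside $I_{c_+}\cup I_{c_-}$.
\end{proof}

\begin{theorem}\label{T:Homogeneous}
Every homogeneous knot that is neither positive nor negative is persistently laminar and persistently foliar. In particular, it has no reducible surgery.
\end{theorem}

\begin{proof}
Let $x$ be the Seifert state of a homogeneous diagram, so that $F_x$ is orientable and $\Gamma_x$ is bipartite. An edge that lies on no cycle is a nugatory crossing. If all other crossings had one sign, then untwisting the nugatory ones would give a positive or negative diagram. So there are cycles through edges of both types. Each cycle is even and lies in a single cut component, so its edges have one type. Apply Theorem \ref{T:Mixed}. Irreducibility of all surgeries follows from Theorem \ref{T:Li}.
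\end{proof}

\begin{rem}
A cable knot has a reducible surgery. So Theorem \ref{T:Homogeneous} also shows that every homogeneous cable knot is positive or negative.
\end{rem}

\subsection{States with a long twist}

\begin{theorem}\label{T:Twist}
Let $x$ be a homogeneously adequate state of a diagram of a knot $K$. Suppose that $\Gamma_x$ has a cycle $\gamma$ whose vertices induce a bipartite subgraph, and that two consecutive vertices of $\gamma$ have degree two in $\Gamma_x$. Suppose also that $\gamma$ has length at least six, or that some other cut component contains an even cycle. Then $K$ is persistently laminar. If also $F_x$ is orientable, then $K$ is persistently foliar.
\end{theorem}

\begin{proof}
Label the two vertices $u_1$ and $u_2$. The length of $\gamma$ is even. It is at least four, since otherwise $\Gamma_x=\gamma$ and the diagram would represent a Hopf link. Both colorings of $D_\gamma$ are admissible, so we may choose the one for which $c_1$ is a source in standard position.

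If $\gamma$ has length at least six, let $\mathcal D=\{D_\gamma\}$ and $c=c_4$. This is a sink distinct from $c_0$ and $c_2$. Otherwise, some other cut component contains an even cycle. By Theorem \ref{T:Mixed}, we may assume that it has the same type as $\gamma$. Use Proposition \ref{P:Exists} to choose an admissibly colored cap there, let $\mathcal D$ consist of this cap and $D_\gamma$, and let $c$ be a sink of the new cap. In both cases, Proposition \ref{P:Corners} and Observation \ref{O:Sign} show that $c$ and $c_1$ have opposite signs.

The bands $e_0,e_1,e_2$ and the disks $u_1,u_2$ form a twisted strip in $F_x$. The sides $a_1$ and $a_2$ are parallel arcs across this strip, and no other side lies between them. Because a half twist separates them, $D_\gamma$ meets the strip from opposite sides along these two arcs. We may therefore isotope $D_\gamma$ so that $a_1$ and $a_2$ slide past one another and trade places.

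This isotopy does not change the cut pattern or any sign. Before it, the branch directions along $a_1$ and $a_2$ pointed away from each other. Afterward, they point toward each other, so $c_1$ is now a sink. The interval $I_{c_1}$ lies on one edge of the strip. On the other edge, the intervals $I_{c_0}$ and $I_{c_2}$ now overlap. Every corner other than $c_0$ and $c_2$ is still isolated.

We apply Theorem \ref{T:Criterion} with $\{c_+,c_-\}=\{c,c_1\}$. Hypothesis (a) and tautness come from Theorem \ref{T:CutEssential}, and we have just arranged (b). The component of $F_x$ cut along the sides that contains $I_{c_1}$ is the rectangle between $a_1$ and $a_2$. Its opposite edge, $I_{c_0}\cap I_{c_2}$, lies outside $I_c\cup I_{c_1}$. The other components satisfy (c) for the reasons given in the proof of Theorem \ref{T:Mixed}. Finally, $c_3$ is an isolated source of $D_\gamma$, a second cap has only isolated corners, and no side joins $c_0$ to $c_2$. This gives (d).
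\end{proof}

\begin{cor}\label{C:Cabling}
Suppose that a homogeneous knot $K$ of genus $g$ is not a cable and that $r$-surgery on $K$ is reducible. Then, up to mirroring, $K$ is positive and $r=2g-1$. Moreover, no reduced positive diagram of $K$ has two adjacent Seifert circles that each meet just two crossings.
\end{cor}

\begin{proof}
As usual, $K$ is assumed to be nontrivial. By Theorem \ref{T:Homogeneous}, we may assume that $K$ is positive. Lidman and Sivek proved that a reducing slope of a non-cabled positive knot of genus $g$ must equal $2g-1$ \cite{ls}.

Suppose that a reduced positive diagram has two such circles. Its Seifert graph is bipartite, and every edge lies on a cycle. In particular, some cycle passes through both circles consecutively. If the graph has a second cut component, then Theorem \ref{T:Twist} shows that $K(r)$ is irreducible. If not, then the diagram is alternating, and the cabling conjecture holds for $K$ by \cite{mt}. Either way, we have a contradiction.
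\end{proof}

A cap with an odd number of corners has no coloring, and this is the only reason that odd cycles are excluded from Theorem \ref{T:Mixed}. We end with the case that this leaves open:

\begin{question}
Suppose that a reduced knot diagram has a homogeneously adequate state with edges of both types, and that every cut component of one type is an odd cycle. Must the knot be persistently laminar?
\end{question}

\end{document}
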